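# A short proof of the logarithmic extinction window for mean-field branching annihilating random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perl, Sen and Yadin proved that mean-field branching annihilating random walk, started from $x$ particles and conditioned to die out before approaching equilibrium, dies out in expected time of order $\log(1+x)$. We give a self-contained proof of about one page, with explicit constants. The only estimate it needs for the probability of the conditioning event is the probability that no initial particle has a child. The same proof covers the discrete-time SIS model and dense graphs.

## 1. Introduction

Fix $\lambda>1$. In branching annihilating random walk (BARW) on $n$ sites, each particle is replaced at every step by a Poisson($\lambda$) number of children. Each child moves to a uniformly chosen site and survives only if it is alone there. The number of particles $X_t$ is a Markov chain on $\{0,\dots,n\}$ with transition law

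$$
p(x,\cdot)=\operatorname{Bin}(n,b(x)),\qquad b(x)=\frac{\lambda x}{n}e^{-\lambda x/n}.
$$

Let $T=\inf\{t\ge0:X_t=0\}$ and $T_u^+=\inf\{t\ge0:X_t\ge u\}$. The main theorem of [1] is the following.

**Theorem 1 (Perl–Sen–Yadin).** *Let $\lambda>1$ and $0<\varepsilon<\frac{\log\lambda}{\lambda}$. There is $C=C(\lambda,\varepsilon)$ such that, for every $n$, with $u=(\frac{\log\lambda}{\lambda}-\varepsilon)n$, and every integer $0\le x<u$,*

$$
C^{-1}\log(1+x)\le \mathbb E_x[T\mid T<T_u^+]\le C\log(1+x).
$$

### Previous work

The only earlier proof I know is the original one, which uses twelve lemmas and two corollaries. The difficulty is that the conditioned chain depends on $h(x)=\mathbb P_x(T<T_u^+)$, which is not explicit and need not be monotone. The proof in [1] has three stages:

1. It bounds ratios of hitting probabilities at neighbouring states.
2. It uses these bounds to couple conditioned chains from above and below with subcritical Galton–Watson processes.
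3. The upper coupling works only below a small level $\eta n$, so further large deviation arguments are used to reach the level $u$.

Later work on this model by Birkner, Callegaro, Černý, Gantert and Oswald [2] quotes Theorem 1 and studies survival on $\mathbb Z^d$. Hamza, Jagers and Klebaner [3] study a logarithmic extinction phase in different, continuous-time population models, also by comparison with branching processes.

### What is new

The proof below uses no comparison of $h(x+1)$ with $h(x)$, no coupling, no intermediate level and no assumption that $n$ is large. It rests on two observations about the conditioned chain.

* **Upper bound.** The conditioning event has probability at least $e^{-\lambda x}$. By Jensen's inequality, the expected total population over all generations is therefore $O(x)$. Since this holds from every starting state, the expected population decays geometrically.
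* **Lower bound.** If $y$ is much smaller than $x$, a step from $x$ to $y$ is much less likely than a step from $x$ to $2y+1$. So a typical step reduces the population by at most a constant factor.

These observations prove a more general and explicit statement.

**Theorem 2.** *Let $1<a\le\lambda$ and $0<u\le n$. Let $X$ be any Markov chain on $\{0,\dots,n\}$ with $p(x,\cdot)=\operatorname{Bin}(n,b(x))$, where*

$$
\frac{ax}{n}\le b(x)\le 1-e^{-\lambda x/n}\qquad\text{for all integers }0\le x<u. \tag{H}
$$

*Put*

$$
c=a-1-\log a>0,\qquad M=\lambda/c>1,\qquad K=8e^{2\lambda}.
$$

*Then, for every integer $1\le x<u$,*

$$
\frac{\log(1+x)}{\log K}\le \mathbb E_x[T\mid T<T_u^+]\le 1+M+M\log(Mx).
$$

**Theorem 2 implies Theorem 1.** Take $a=e^{\lambda\varepsilon}\in(1,\lambda)$. For $x<u$ we have $nb(x)\ge\lambda xe^{-\lambda u/n}=ax$. The other half of (H) is $se^{-s}\le1-e^{-s}$, which says that a Poisson variable equal to $1$ is nonzero. For $x\ge1$ we have $\log(1+x)\ge\log2$, so the upper bound is at most $C\log(1+x)$. For $x=0$ we have $T=0$. ∎

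Section 2 contains the whole proof of Theorem 2. Section 3 gives further consequences and is not needed for Theorem 1.

The individual tools are standard. Doob's transform and a supermartingale of the form $\theta^{X_t}$ already appear in [1]. Here we retain the slack in the supermartingale inequality and use it to control the total population. Our use of Jensen's inequality is the usual entropy bound for a conditioned measure. The passage from a uniform bound on a sum to geometric decay is familiar from stability theory, as in Datko's theorem [4]. No result from the references is used in the proofs.

## 2. Proof of Theorem 2

### Preliminaries

For $0\le x<u$, the binomial formula and (H) give three facts:

$$
p(x,0)=(1-b(x))^n\ge e^{-\lambda x}, \tag{1}
$$

$$
\mathbb E_x[a^{-X_1}]=\bigl(1-(1-a^{-1})b(x)\bigr)^n\le e^{-(a-1)x}=e^{-cx}a^{-x}, \tag{2}
$$

$$
\frac{p(x,j+1)}{p(x,j)}=\frac{(n-j)\,b(x)}{(j+1)(1-b(x))}\ge\frac{x-j}{j+1}\qquad(0\le j<x). \tag{3}
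$$

Note that $0$ is absorbing. Let $A=\{T<T_u^+\}$ and $h(x)=\mathbb P_x(A)$. Dying out in one step is one way for $A$ to occur, so (1) gives

$$
e^{-\lambda x}\le h(x)\le1\qquad(0\le x<u). \tag{4}
$$

Write $\widehat{\mathbb P}_x=\mathbb P_x(\,\cdot\mid A)$, with expectation $\widehat{\mathbb E}_x$. Conditioning on $A$ multiplies the probability of a finite path from $x$ to $y$ that stays below $u$ by $h(y)/h(x)$. Hence under $\widehat{\mathbb P}_x$ the process is a Markov chain on the integers in $[0,u)$, with transition probabilities

$$
q(x,y)=p(x,y)\,\frac{h(y)}{h(x)}.
$$

We set $q(x,y)=0$ for $y\ge u$.

### Upper bound

Let $S=\sum_{t\ge0}X_t$. By (2), the process

$$
a^{-X_t}\,e^{c(X_0+\dots+X_{t-1})},
$$

stopped at time $T_u^+$, is a nonnegative $\mathbb P_x$-supermartingale. It starts at $a^{-x}\le1$, and on $A$ it eventually equals $e^{cS}$. Fatou's lemma gives $\mathbb E_x[e^{cS}\mathbf 1_A]\le1$. By Jensen's inequality and (4),

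$$
\exp\bigl(c\,\widehat{\mathbb E}_xS\bigr)\le\widehat{\mathbb E}_x[e^{cS}]\le\frac1{h(x)}\le e^{\lambda x}.
$$

Thus

$$
\widehat{\mathbb E}_xS\le Mx\qquad\text{for all }0\le x<u. \tag{5}
$$

Let $R_t=\widehat{\mathbb E}_x\sum_{i\ge t}X_i$, so that $R_0\le Mx$. By (5) and the Markov property at time $t$,

$$
R_t\le M\,\widehat{\mathbb E}_xX_t=M(R_t-R_{t+1}).
$$

So $R_{t+1}\le(1-1/M)R_t$. Since $X_t\ge1$ on $\{T>t\}$, we obtain

$$
\widehat{\mathbb P}_x(T>t)\le R_t\le Mx\,e^{-t/M}. \tag{6}
$$

For $x\ge1$, summing over $t\ge0$ gives

$$
\widehat{\mathbb E}_xT\le1+\int_0^\infty\min\{1,Mxe^{-s/M}\}\,ds=1+M+M\log(Mx).
$$

### Lower bound

Fix integers $0\le x<u$ and $y\ge0$. We claim that

$$
q(x,y)\le r\,\bigl(q(x,y)+q(x,2y+1)\bigr),\qquad\text{where }r=4e^{2\lambda}\,\frac{1+y}{1+x}. \tag{7}
$$

This is trivial if $r\ge1$. If $r<1$, then $2y+1<(1+x)/2$, and in particular $2y+1\le x<u$. For each of the $y+1$ indices $j=y,\dots,2y$, inequality (3) gives

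$$
\frac{p(x,j)}{p(x,j+1)}\le\frac{2y+1}{x-2y}\le4\,\frac{1+y}{1+x}.
$$

By (4), $h(y)/h(2y+1)\le e^{2\lambda(y+1)}$. Multiplying these bounds gives $q(x,y)/q(x,2y+1)\le r^{y+1}\le r$, which proves (7).

Divide (7) by $1+y$ and sum over $y\ge0$. Since $q(x,\cdot)$ is a probability distribution,

$$
\widehat{\mathbb E}_x\Bigl[\frac1{1+X_1}\Bigr]\le\frac{K}{1+x}.
$$

Therefore $K^{-t}/(1+X_t)$ is a bounded $\widehat{\mathbb P}_x$-supermartingale. The time $T$ is finite on $A$, so Jensen's inequality and optional stopping give

$$
K^{-\widehat{\mathbb E}_xT}\le\widehat{\mathbb E}_x[K^{-T}]\le\frac1{1+x}. \tag{8}
$$

Taking logarithms completes the proof. ∎

## 3. Further consequences

### Tail bounds

By (6), and by (8) with Markov's inequality, for every integer $t\ge0$,

$$
\widehat{\mathbb P}_x(T>t)\le Mx\,e^{-t/M},\qquad \widehat{\mathbb P}_x(T\le t)\le\frac{K^t}{1+x}.
$$

So the conditioned extinction time has order $\log x$ with probability tending to $1$ as $x\to\infty$, uniformly in $n$.

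### The SIS model

Replacing annihilation by coalescence gives the discrete-time SIS model, in which $b(x)=1-e^{-\lambda x/n}$. Its extinction window is left as a direction for future research in [1, §1.4]. Its equilibrium is $\rho n$, where $\rho\in(0,1)$ solves $\rho=1-e^{-\lambda\rho}$.

**Corollary 3.** *For the SIS model with $0<\theta<\rho$ and $u=\theta n$, the conclusion of Theorem 1 holds with $C=C(\lambda,\theta)$.*

*Proof.* The function $s\mapsto(1-e^{-\lambda s})/s$ is strictly decreasing, tends to $\lambda$ at $0$, and equals $1$ at $\rho$. Hence (H) holds with $a=(1-e^{-\lambda\theta})/\theta\in(1,\lambda)$. ∎

### Dense graphs

In BARW on a graph, each child moves to a uniformly chosen neighbour of its parent's site. The Markov chain is now the occupied set $B_t$, and we put $X_t=|B_t|$.

**Proposition 4.** *Let $\lambda,\varepsilon$ be as in Theorem 1. Consider BARW on a finite graph, with loops allowed, in which every vertex has at least $d\ge1$ neighbours. Let $0<u\le(\frac{\log\lambda}{\lambda}-\varepsilon)d$. Then the bounds of Theorem 2 hold, with $a=e^{\lambda\varepsilon}$, from every initial set $B$ of size $1\le x<u$.*

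*Proof.* In one step from $B$, the vertices receive independent Poisson numbers of children. Their means satisfy $\mu_v\le\lambda x/d$ and $\sum_v\mu_v=\lambda x$. Thus $X_1=\sum_v\xi_v$, where the $\xi_v$ are independent Bernoulli variables with means $b_v=\mu_ve^{-\mu_v}$, and

$$
\sum_vb_v\ge\lambda xe^{-\lambda u/d}\ge ax.
$$

The inequalities in (1) and (2) follow as before, with products over $v$ in place of $n$th powers. The inequality in (3) follows from

$$
\begin{aligned}
(j+1)\,\mathbb P_B(X_1=j+1)&=\sum_vb_v\,\mathbb P_B(X_1-\xi_v=j)\\
&\ge\mathbb E_B\Bigl[\mathbf 1_{\{X_1=j\}}\sum_{v:\,\xi_v=0}b_v\Bigr]\ge(x-j)\,\mathbb P_B(X_1=j).
\end{aligned}
$$

The conditioned process is a Markov chain on sets, and $h(B)=\mathbb P_B(A)$ satisfies $e^{-\lambda|B|}\le h(B)\le1$ whenever $|B|<u$. The proof of the upper bound is therefore unchanged. Also, for $y<u$,

$$
e^{-\lambda y}\,\mathbb P_B(X_1=y)\le h(B)\,\widehat{\mathbb P}_B(X_1=y)\le\mathbb P_B(X_1=y).
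$$

Together with (3), this gives (7) with $\widehat{\mathbb P}_B(X_1=\cdot)$ in place of $q(x,\cdot)$. The lower bound follows as before. ∎

Perl, Sen and Yadin ask in [1, §1.3] when other sequences of graphs $G_n$ have a logarithmic window below some level $\eta|G_n|$. Proposition 4 gives such a window for every $\lambda>1$ when the minimum degree is at least a fixed fraction of $|G_n|$. It does not settle their question for graphs of bounded degree.

The binomial chain analysed in [1] and in Theorem 1 allows a child to land on its parent's site. Proposition 4 shows that Theorem 1 also holds on the complete graph without loops. For $n\ge2/\varepsilon$, apply it with $d=n-1$ and with $\varepsilon/2$ in place of $\varepsilon$. The finitely many smaller $n\ge2$ affect only the constant.

### Exponential lifetime

The other theorem of [1] also follows quickly from (2).

**Proposition 5 (Perl–Sen–Yadin).** *For mean-field BARW there is $\gamma=\gamma(\lambda)>0$ such that $\mathbb E_xT\ge\gamma e^{\gamma n}$ for all $1\le x\le n$.*

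*Proof.* Take $\varepsilon=\frac{\log\lambda}{2\lambda}$, so that $u=\varepsilon n$ and $a=\sqrt\lambda$. For $x<u$, (2) gives $\mathbb E_x[a^{-X_1}]\le a^{-x}$. For $u\le x\le n$ we have $b(x)\ge\lambda\varepsilon e^{-\lambda}$, so

$$
\mathbb E_x[a^{-X_1}]\le e^{-\delta n},\qquad\text{where }\delta=(1-a^{-1})\lambda\varepsilon e^{-\lambda}.
$$

Hence $a^{-X_t}-te^{-\delta n}$ is a supermartingale with bounded increments. The chain is finite and can jump to $0$ from every state, so $\mathbb E_xT<\infty$. Optional stopping gives $1-e^{-\delta n}\,\mathbb E_xT\le a^{-x}$. For $x\ge1$ this yields $\mathbb E_xT\ge(1-a^{-1})e^{\delta n}$. Take $\gamma=\min\{\delta,1-a^{-1}\}$. ∎
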